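# A short proof of Solomon's theorem on twisted zeta-functions in $\mathbb Z_p$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon proved that if his Stark-type identity between $p$-adic twisted zeta values and higher regulators holds for infinitely many pairs (integer, layer of the cyclotomic tower), then it holds for all pairs. We prove this by showing directly that each side is the same explicit group-ring element times the transform of a measure. The proof uses no $L$-functions, no Deligne–Ribet theorem and no global Gauss sums.

## 1. Introduction

Let $k$ be a totally real field of degree $r$, with ring of integers $\mathcal O$, different $\mathfrak d$ and discriminant $d_k$. Let $K/k$ be a finite, totally real, abelian extension. Let $p$ be a prime, and let $\mathfrak f$ be the prime-to-$p$ part of the conductor $\mathfrak f(K)$. As in [S], assume:

> $p$ is odd, $p$ splits completely in $k$, and $\mathfrak f\neq\mathcal O$.

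Let $\mathbb B_n$ be the subfield of $\mathbb Q(\mu_{p^{n+1}})$ of degree $p^n$. Put
$$K_n=K\mathbb B_n,\qquad G_n=\mathrm{Gal}(K_n/k),\qquad K_\infty=\bigcup K_n,\qquad G_\infty=\mathrm{Gal}(K_\infty/k).$$
Let $\mathcal E=\varprojlim\mathcal O_{K_n}^\times$ be the group of norm-coherent sequences of units. Let $n_2$ be the maximum of $1$ and the numbers $\mathrm{ord}_{\mathfrak p}\mathfrak f(K)$ for $\mathfrak p\mid p$.

For $n\ge n_2$, Solomon defines a $p$-adic twisted zeta-function $\Phi_{n,p}$ and higher regulators $\check{\mathcal R}_{t,n}$, with values in $\mathbb C_p[G_n]$. We recall them in §2.

**Theorem** (Solomon [S, Theorem 4.1]). *Let $\eta\in\bigwedge^r_{\mathbb QG_\infty}\mathbb Q\mathcal E$. The equation*
$$\Phi_{n,p}(m)=\frac{2^r}{\sqrt{d_k}}\,\check{\mathcal R}_{1-m,n}(\eta)\tag{1}$$
*holds for all $(m,n)\in\mathbb Z\times\mathbb Z_{\ge n_2}$ if and only if it holds for infinitely many such pairs.*

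### Previous work

The only earlier proof I know is Solomon's [S, §5]. It decomposes (1) by characters and has three substantial parts.

1. It converts the left side into primitive $p$-adic $L$-functions, Euler factors and global Gauss sums, using [S1].
2. It applies the Deligne–Ribet theorem [DR], with a separate argument to cancel the pole on the trivial branch.
3. It computes the right side in terms of local Gauss sums, and compares these with the global ones by a long idelic calculation [S, Proposition 5.4].

The proof ends with Weierstrass preparation. Solomon suggested that one should be able to work with the twisted zeta-functions directly, but had done so only for certain real quadratic fields [S, §1].

### What is new

We give a direct proof for every $k$. We define an explicit element $\gamma_n\in\mathbb C_p[G_n]$ and show that each side of (1) equals $\gamma_n$ times the transform of a measure independent of $m$ and $n$ (Propositions 2 and 4).

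The new step is to represent the ray classes modulo $p^{n+1}\mathfrak f$ by the ideals $(p^{n+1}+u)\mathfrak a$, where $u\in\mathfrak f$ and $\mathfrak a$ lies in a fixed finite set. Then $\gamma_n$ factors out of the defining Dirichlet series term by term. What remains is a series twisted by one fixed additive character, and its measure is a geometric series.

This removes parts 1 and 2 and the comparison in part 3. There are no Euler factors, poles or case distinctions. Characters of $G_n$ occur only in Lemma 1, which needs just the non-vanishing of the Gauss sum of a primitive Dirichlet character.

The other ideas are known. The use of Weierstrass preparation is Solomon's, and Proposition 2 is a group-ring form of his calculation in [S, Lemma 5.5]. Lemma 3 is the method of Shintani [Sh], Cassou-Noguès [CN] and Colmez [Cz]; it was applied to twisted zeta-functions for other purposes in [RS], [S2] and [BHYY]. We prove all of these steps here and take only definitions from [S].

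Besides class field theory and Coleman's power series, which are needed to state the theorem, we quote two results.

**(W)** A non-zero power series with bounded coefficients in a finite extension of $\mathbb Q_p$ has finitely many zeros in the open unit disc of $\mathbb C_p$ [Wa, Corollary 7.4].

**(C)** Let $V$ have finite index in the group of totally positive units of $k$. There are finitely many cones $C\subset\mathbb R_{>0}^r$ and signs $w_C=\pm1$ such that
$$\sum_C w_C\,\#(C\cap Vx)=1\qquad\text{for all }x\in\mathbb R^r_{>0}.$$
Each cone has the form $I_1v_1+\dots+I_rv_r$, where $v_1,\dots,v_r\in V$ are linearly independent and each $I_l$ is $[0,\infty)$ or $(0,\infty)$. This is [DF, Theorem 1], which refines [Cz]. For $r=1$, take $C=(0,\infty)$.

## 2. Definitions

Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\mathbb C_p$, and omit them from the notation. Fix $\tau_1,\dots,\tau_r\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ extending the $r$ embeddings of $k$. They embed $k$ in $\mathbb R^r$ and in $\mathbb Q_p^r$, and identify $\mathcal O\otimes\mathbb Z_p$ with $\mathbb Z_p^r$. Write $\mathrm{Tr}$ and $N$ for the sum and product of the coordinates, and put $U=(\mathbb Z_p^\times)^r$. Let $\langle\cdot\rangle:\mathbb Z_p^\times\to1+p\mathbb Z_p$ be the usual projection. Throughout,
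$$n\ge n_2,\qquad q=p^{n+1},\qquad \mathbf e(z)=e^{2\pi iz},\qquad \zeta_n=\mathbf e(1/q).$$
A *measure* is a bounded measure with values in a finite extension of $\mathbb Q_p$.

### Class field theory

Let $\mathcal G=\mathrm{Gal}(K(\mu_{p^\infty})/k)$. Let $\kappa:\mathcal G\to\mathbb Z_p^\times$ be the cyclotomic character, and let $\Delta$ be its kernel, a finite group. We use the same symbol for an element of $\mathcal G$ and its image in $G_n$. An ideal $\mathfrak a$ prime to $p\mathfrak f$ has an Artin symbol $\sigma_{\mathfrak a}\in\mathcal G$, and $\kappa(\sigma_{\mathfrak a})=N\mathfrak a$.

Let $\phi\in\mathrm{Gal}(\mathbb Q_p^{\rm ab}/\mathbb Q_p)$ be the Frobenius that fixes $\mu_{p^\infty}$. The embedding $\tau_i:K(\mu_{p^\infty})\to\mathbb Q_p^{\rm ab}$ gives a local reciprocity map $\alpha_i:\mathbb Q_p^\times\to\mathcal G$. We normalise it so that $\alpha_i(p)$ acts as $\phi^{-1}$ and $\kappa(\alpha_i(u))=u$ for $u\in\mathbb Z_p^\times$. Thus
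$$\mathcal G=\alpha_i(\mathbb Z_p^\times)\times\Delta.$$
Put $\alpha(x)=\prod_i\alpha_i(x_i)$ for $x\in(\mathbb Q_p^\times)^r$.

The conductor of $K_n/k$ is $\mathrm{lcm}(\mathfrak f(K),q)=q\mathfrak f$. Since $K_n$ is totally real, Artin reciprocity gives
$$\sigma_{(b)'}=\alpha(b)\ \text{ in }G_n\qquad\text{for }b\in k^\times,\ b\equiv1\ (\mathrm{mod}^\times\,\mathfrak f),\tag{2}$$
where $(b)'$ is the prime-to-$p$ part of $b\mathcal O$.

The group $\alpha_i(1+q\mathbb Z_p)$ fixes $K(\zeta_n)$, and $\kappa$ is injective on $\mathrm{Gal}(K(\mu_{p^\infty})/K)$. Hence
$$\mathrm{Gal}\big(K(\mu_{p^\infty})/K(\zeta_n)\big)=\alpha_i(1+q\mathbb Z_p).\tag{3}$$

### Twisted zeta-functions

We follow [S, §2] and [RS, §2.1]. Let $\mathrm{Cl}_{\mathfrak g}$ be the ray class group modulo $\mathfrak g$, and let $E_{\mathfrak g}$ be the group of units congruent to $1$ modulo $\mathfrak g$. Neither involves sign conditions.

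For an integral ideal $\mathfrak b$ prime to $p\mathfrak f$, put $I=\mathfrak b(q\mathfrak f\mathfrak d)^{-1}$ and
$$Z_n(s,\mathfrak b)=\sum_c\mathbf e(\mathrm{Tr}\,c)\,N(cI^{-1})^{-s}\qquad(\mathrm{Re}\,s>1).$$
Here $c$ runs, modulo $E_{q\mathfrak f}$, over the non-zero elements of $I$ with $cI^{-1}$ prime to $p$. The series depends only on the class of $\mathfrak b$ in $\mathrm{Cl}_{q\mathfrak f}$. Set
$$\Phi_{n,(p)}(s)=N(\mathfrak f\mathfrak d)^{s-1}\sum_{[\mathfrak b]\in\mathrm{Cl}_{q\mathfrak f}}Z_n(s,\mathfrak b)\,\sigma_{\mathfrak b}^{-1}\in\mathbb C[G_n].\tag{4}$$
Then $\Phi_{n,p}$ is the continuous function on $\mathbb Z_p$ that agrees with the analytic continuation of (4) at $s=1-t$, for all positive multiples $t$ of $p-1$. Its existence also follows from the proof of Proposition 4.

### Higher regulators

We follow [S, §4]. Fix $i$ and $\varepsilon=(\varepsilon_n)\in\mathcal E$.

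Let $L$ be the fixed field of the inertia group $\alpha_i(\mathbb Z_p^\times)$. Its completion $H$ along $\tau_i$ is finite and unramified over $\mathbb Q_p$. By (3), $K(\zeta_n)=L(\zeta_n)$, and $\mathrm{Gal}(H(\zeta_{n+1})/H(\zeta_n))$ restricts isomorphically onto $\mathrm{Gal}(K_{n+1}/K_n)$. So, for $g\in\mathcal G$, the units $\tau_ig\varepsilon_n\in H(\zeta_n)$ are norm-coherent.

Coleman's theory ([Co]; see also [dS, Chapter I]) gives a unique $f_g\in\mathcal O_H[[X]]^\times$ with
$$(\phi^{-n}f_g)(\zeta_n-1)=\tau_ig\varepsilon_n\qquad(n\ge n_2).$$
It also gives a unique $\mathcal O_H$-valued measure $\mu_g$ on $\mathbb Z_p^\times$ with
$$\int(1+X)^x\,d\mu_g(x)=\frac1p\log\frac{f_g(X)^p}{(\phi f_g)((1+X)^p-1)}.$$
For $t\in\mathbb Z_p$, define
$$S_{t,n}(g)=\langle\kappa(g)\rangle^{-t}\,\phi^{-n}\!\int\langle x\rangle^t\zeta_n^x\,d\mu_g(x),\qquad
\check{\mathcal L}_{i,t,n}(\varepsilon)=\sum_{g\in G_n}S_{t,n}(g)\,g^{-1}.$$
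We check in §4 that $S_{t,n}(g)$ depends only on the image of $g$ in $G_n$. Finally, $\check{\mathcal R}_{t,n}$ is the linear map with
$$\check{\mathcal R}_{t,n}(\varepsilon^{(1)}\wedge\dots\wedge\varepsilon^{(r)})=\det\big(\check{\mathcal L}_{i,t,n}(\varepsilon^{(l)})\big)_{i,l}.$$
For integral $t$ these are Solomon's definitions, because his operator $\check D$ on power series is multiplication of measures by $\langle x\rangle$.

## 3. The common factor

For a measure $\lambda$ on $\mathcal G$ and $t\in\mathbb Z_p$, put
$$\lambda(t,n)=\int_{\mathcal G}\langle\kappa(g)\rangle^t\,g\;d\lambda(g)\in\mathbb C_p[G_n].$$
This is continuous in $t$, and $\lambda\mapsto\lambda(t,n)$ is a ring homomorphism for convolution.

Define elements of $\overline{\mathbb Q}[G_n]$ by
$$\gamma_{i,n}=\sum_{u\in(\mathbb Z/q)^\times}\zeta_n^u\,\alpha_i(u/q)^{-1},\qquad\gamma_n=\prod_{i=1}^r\gamma_{i,n}.$$
Replacing $u$ by $u/x$ gives
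$$\sum_{u\in(\mathbb Z/q)^\times}\zeta_n^{ux}\,\alpha_i(u/q)^{-1}=\gamma_{i,n}\,\alpha_i(x)\qquad(x\in\mathbb Z_p^\times).\tag{5}$$
Taking the product over $i$ gives
$$\sum_{u\in(\mathcal O/q)^\times}\zeta_n^{\mathrm{Tr}(ux)}\,\alpha(u/q)^{-1}=\gamma_n\,\alpha(x)\qquad(x\in U).\tag{6}$$

**Lemma 1.** *If $\gamma_n\lambda(t,n)=0$ for infinitely many $(t,n)\in\mathbb Z_p\times\mathbb Z_{\ge n_2}$, then $\lambda(t,n)=0$ for all such pairs.*

*Proof.* Write $\langle\kappa(g)\rangle=(1+p)^{\ell(g)}$. Since $K_n=K\mathbb B_n$, the characters of $G_n$ are the maps $\chi_{\theta,w}(g)=\theta(g)w^{\ell(g)}$, where $\theta$ is a character of $\mathrm{Gal}(K/k)$ and $w^{p^n}=1$. The power series
$$P_\theta(T)=\int\theta(g)(1+T)^{\ell(g)}\,d\lambda(g)$$
has bounded coefficients in a finite extension of $\mathbb Q_p$, and
$$\chi_{\theta,w}\big(\lambda(t,n)\big)=P_\theta\big(w(1+p)^t-1\big).$$
So it suffices to show that every $P_\theta$ is zero.

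Choose $w_n$ of order exactly $p^n$. Since $n\ge n_2$, the character $\theta\circ\alpha_i$ is trivial on $1+p^n\mathbb Z_p$. Hence $\chi_{\theta,w_n}\circ\alpha_i$ restricts on $\mathbb Z_p^\times$ to a primitive Dirichlet character modulo $q$. Its Gauss sum is non-zero for each $i$, so $\chi_{\theta,w_n}(\gamma_n)\ne0$.

Each pair in the hypothesis therefore gives a zero $w_n(1+p)^t-1$ of $P_\theta$. Distinct pairs give distinct zeros, because $1+p\mathbb Z_p$ is torsion-free. By (W), $P_\theta=0$. ∎

## 4. The regulator side

**Proposition 2.** *For each $\eta$ there is a measure $\lambda_\eta$ on $\mathcal G$ such that $\check{\mathcal R}_{t,n}(\eta)=\gamma_n\lambda_\eta(t,n)$ for all $t\in\mathbb Z_p$ and $n\ge n_2$.*

*Proof.* Fix $i$ and $\varepsilon$. Each $g\in\mathcal G$ is uniquely of the form $\alpha_i(u/q)\delta$ with $u\in\mathbb Z_p^\times$ and $\delta\in\Delta$, and then $\kappa(g)=u$. Uniqueness of Coleman's series gives
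$$f_g(X)=(\phi^{n+1}f_\delta)((1+X)^u-1).$$
So $\mu_g$ is the push-forward of $\phi^{n+1}\mu_\delta$ under $x\mapsto ux$, and
$$S_{t,n}(g)=\int\langle x\rangle^t\zeta_n^{ux}\,d(\phi\mu_\delta)(x).$$
In particular, $S_{t,n}$ is invariant under the group (3). It is also invariant under $\mathrm{Gal}(K(\mu_{p^\infty})/K_\infty)$, which fixes $\varepsilon$ and on which $\langle\kappa\rangle=1$. Since $K(\zeta_n)\cap K_\infty=K_n$, it is a function on $G_n$, as promised.

By (3), the pairs $(u\bmod q,\delta)$ cover $G_n$ exactly $d$ times, where $d=[K(\zeta_n):K_n]=[K(\mu_p):K]$. Summing over $u$ by (5), we get
$$\check{\mathcal L}_{i,t,n}(\varepsilon)=\gamma_{i,n}\cdot\frac1d\sum_{\delta\in\Delta}\int\langle x\rangle^t\,\alpha_i(x)\delta^{-1}\,d(\phi\mu_\delta)(x)=\gamma_{i,n}\,\lambda_{i,\varepsilon}(t,n).$$
Here $\lambda_{i,\varepsilon}$ is the sum over $\delta$ of the push-forwards of $d^{-1}\phi\mu_\delta$ under $x\mapsto\alpha_i(x)\delta^{-1}$. It does not depend on $t$ or $n$.

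For $\eta=\varepsilon^{(1)}\wedge\dots\wedge\varepsilon^{(r)}$, take $\lambda_\eta=\det(\lambda_{i,\varepsilon^{(l)}})$ in the convolution ring. A general $\eta$ is a finite rational combination of such wedges. ∎

## 5. The zeta side

We first prove the classical interpolation lemma in the form we need.

**Lemma 3.** *Let $J$ be a fractional ideal prime to $p$. Let $\xi$ be a non-trivial additive character of $J$ of finite order prime to $p$, invariant under a subgroup $E$ of finite index in $\mathcal O^\times$. There is a measure $\nu$ on $U$ such that*
$$\sum_{a\in(J\cap U)/E}\xi(a)F(a)\,|Na|^{-s}\,\Big|_{s=1-t}=\int_UF(x)\,\langle Nx\rangle^t\,d\nu(x)$$
*for every locally constant $E$-invariant $F:U\to\overline{\mathbb Q}$ and every positive multiple $t$ of $p-1$. The left side is defined by analytic continuation, and is algebraic.*

*Proof.* Let $V$ be the group of totally positive elements of $E$. A coset of the lattice $\ker\xi$ meets every open orthant of $\mathbb R^r$, so each orthant contains some $\beta\in J$ with $\xi(\beta)\ne1$. Multiplying the cones in (C) by $\beta$ gives a signed fundamental domain for $V$ on that orthant. Its cones have generators $v_l\in\beta V\subset J$, and $\xi(v_l)=\xi(\beta)\ne1$.

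Extend $F$ by zero to $\mathbb Z_p^r$. Our series is $[E:V]^{-1}$ times a signed sum of series over the sets $J\cap C$, where $C$ runs over these cones. Fix one cone $C$. Let $\epsilon_1,\dots,\epsilon_r$ be the signs of its orthant, and put $\epsilon=\prod\epsilon_i$. We shall find a measure $\mu$ on $\mathbb Z_p^r$ such that
$$\sum_{a\in J\cap C}\xi(a)F(a)|Na|^{-s}\Big|_{s=1-t}=\int F(x)(\epsilon Nx)^{t-1}d\mu(x)\tag{7}$$
for all locally constant $F:\mathbb Z_p^r\to\overline{\mathbb Q}$. This suffices: $(\epsilon Nx)^t=\langle Nx\rangle^t$ on $U$, so we can take for $\nu$ the corresponding combination of the measures $(\epsilon Nx)^{-1}\mu|_U$.

The set $J\cap C$ is the disjoint union of the sets $b+\sum_l\mathbb Z_{\ge0}v_l$, for $b$ in a finite set $B$. Write $[a]$ for the Dirac mass at $a$, and define
$$\mu=\frac{\sum_{b\in B}\xi(b)[b]}{\prod_l\big(1-\xi(v_l)[v_l]\big)}.$$
This makes sense in the ring of $\mathbb Z_p[\xi]$-valued measures on $\mathbb Z_p^r$. Indeed, that ring is $\mathbb Z_p[\xi][[X_1,\dots,X_r]]$, with $[a]=\prod(1+X_i)^{a_i}$. The constant terms $1-\xi(v_l)$ are units because $\xi(v_l)\ne1$ has order prime to $p$.

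By linearity it is enough to prove (7) when $F$ is an additive character of finite order. Put $\psi=\xi F$. Since $F$ has $p$-power order, $\psi(v_l)\ne1$. Write $x\cdot z=\sum\epsilon_ix_iz_i$, and for $z\in\mathbb R^r_{>0}$ let
$$\Theta(z)=\sum_{a\in J\cap C}\psi(a)e^{-a\cdot z}=\frac{\sum_{b\in B}\psi(b)e^{-b\cdot z}}{\prod_l\big(1-\psi(v_l)e^{-v_l\cdot z}\big)}.$$
The denominator is bounded away from zero. So $\Theta$ is smooth on $\mathbb R_{\ge0}^r$, and it decays exponentially together with all its derivatives.

Put $\partial=\prod_i(-\partial/\partial z_i)$. For $\mathrm{Re}\,s>1$, Euler's integral and $t$ integrations by parts in each variable give
$$\sum_{a\in J\cap C}\frac{\psi(a)}{|Na|^s}=\frac1{\Gamma(s)^r}\int_{\mathbb R_{>0}^r}\Theta(z)(Nz)^{s-1}dz=\frac1{\Gamma(s+t)^r}\int_{\mathbb R_{>0}^r}(\partial^t\Theta)(z)(Nz)^{s+t-1}dz.$$
The last expression is holomorphic for $\mathrm{Re}\,s>-t$. Its value at $s=1-t$ is $(\partial^{t-1}\Theta)(0)$.

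On the other hand, $\rho\mapsto\int F(x)e^{-x\cdot z}d\rho(x)$ is a ring homomorphism from measures to $\mathbb C_p[[z_1,\dots,z_r]]$. It therefore sends $\mu$ to the Taylor series of $\Theta$, which has algebraic coefficients. Applying $\partial^{t-1}$ at $z=0$ gives (7). ∎

**Proposition 4.** *There is a measure $\lambda_\Phi$ on $\mathcal G$ such that $\Phi_{n,p}(1-t)=\gamma_n\lambda_\Phi(t,n)$ for all $t\in\mathbb Z_p$ and $n\ge n_2$.*

*Proof.* Fix a set $A$ of integral ideals prime to $p\mathfrak f$ that represents $\mathrm{Cl}_{\mathfrak f}$. For $\mathfrak a\in A$ put
$$J_{\mathfrak a}=\mathfrak a(\mathfrak f\mathfrak d)^{-1},\qquad \xi(a)=\mathbf e(\mathrm{Tr}\,a)\quad(a\in J_{\mathfrak a}).$$
The ideal $J_{\mathfrak a}$ is prime to $p$. The character $\xi$ is trivial on $\mathfrak fJ_{\mathfrak a}$, so it is $E_{\mathfrak f}$-invariant and has order prime to $p$. It is non-trivial, because $\mathfrak f\ne\mathcal O$ implies $J_{\mathfrak a}\not\subset\mathfrak d^{-1}$. Lemma 3, with $E=E_{\mathfrak f}$, gives a measure $\nu_{\mathfrak a}$ independent of $n$.

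Now let $u$ run over representatives of $(\mathcal O/q)^\times$ **chosen in $\mathfrak f$**. There is an exact sequence
$$1\to E_{\mathfrak f}/E_{q\mathfrak f}\to(\mathcal O/q)^\times\to\mathrm{Cl}_{q\mathfrak f}\to\mathrm{Cl}_{\mathfrak f}\to1.$$
It shows that, for fixed $\mathfrak a$, the ideals $\mathfrak b=(q+u)\mathfrak a$ cover the fibre over $[q\mathfrak a]\in\mathrm{Cl}_{\mathfrak f}$ exactly $h=[E_{\mathfrak f}:E_{q\mathfrak f}]$ times. As $\mathfrak a$ varies, they therefore cover $\mathrm{Cl}_{q\mathfrak f}$ exactly $h$ times.

The elements $c$ in the series $Z_n(s,\mathfrak b)$ are $c=(1+u/q)a$ with $a\in J_{\mathfrak a}\cap U$. Since $ua\in\mathfrak d^{-1}$, the trace $\mathrm{Tr}(ua)$ is an integer. We have
$$\mathbf e(\mathrm{Tr}\,c)=\xi(a)\,\zeta_n^{\mathrm{Tr}(ua)},\qquad\sigma_{\mathfrak b}=\alpha(u/q)\,\sigma_{\mathfrak a}\ \text{ in }G_n.$$
The second equality follows from (2) with $b=(q+u)/q$, and from (3). Summing over $u$ by (6) gives, for $\mathrm{Re}\,s>1$,
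$$\sum_uZ_n(s,\mathfrak b)\,\sigma_{\mathfrak b}^{-1}=\gamma_n\,\sigma_{\mathfrak a}^{-1}\sum_{a\in(J_{\mathfrak a}\cap U)/E_{q\mathfrak f}}\xi(a)\,\alpha(a)\,N(aJ_{\mathfrak a}^{-1})^{-s}.$$

By (2), $\alpha(E_{\mathfrak f})$ is trivial in $G_n$, so the summand on the right is $E_{\mathfrak f}$-invariant. Dividing by $h$ thus replaces $E_{q\mathfrak f}$ by $E_{\mathfrak f}$, and (4) becomes
$$\Phi_{n,(p)}(s)=\gamma_n\sum_{\mathfrak a\in A}NJ_{\mathfrak a}\,(N\mathfrak a)^{s-1}\sigma_{\mathfrak a}^{-1}\sum_{a\in(J_{\mathfrak a}\cap U)/E_{\mathfrak f}}\xi(a)\,\alpha(a)\,|Na|^{-s}.$$

Apply Lemma 3 to each coefficient of the locally constant function $\alpha:U\to\overline{\mathbb Q}[G_n]$. For positive multiples $t$ of $p-1$, we obtain
$$\Phi_{n,(p)}(1-t)=\gamma_n\sum_{\mathfrak a\in A}NJ_{\mathfrak a}\int_U\Big\langle\frac{Nx}{N\mathfrak a}\Big\rangle^t\,\alpha(x)\sigma_{\mathfrak a}^{-1}\,d\nu_{\mathfrak a}(x).$$
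Let $\lambda_\Phi$ be the sum over $\mathfrak a$ of the push-forwards of $NJ_{\mathfrak a}\cdot\nu_{\mathfrak a}$ under $x\mapsto\alpha(x)\sigma_{\mathfrak a}^{-1}\in\mathcal G$. Since $\kappa(\alpha(x)\sigma_{\mathfrak a}^{-1})=Nx/N\mathfrak a$, the right side is $\gamma_n\lambda_\Phi(t,n)$. These $t$ are dense in $\mathbb Z_p$, so the proposition follows by continuity. ∎

## 6. Proof of the theorem

Put $\lambda=\lambda_\Phi-(2^r/\sqrt{d_k})\lambda_\eta$. By Propositions 2 and 4, equation (1) says that
$$\gamma_n\,\lambda(1-m,n)=0.$$
By Lemma 1, if this holds for infinitely many pairs $(m,n)$, it holds for all. The converse is trivial. ∎

**Remarks.**

1. The proof allows $m\in\mathbb Z_p$ in both the hypothesis and the conclusion.
2. Proposition 2 uses only the local sequences $(\tau_ig\varepsilon_n)_n$. It therefore holds unchanged for $\mathbb Q_p$-linear combinations of wedges of norm-coherent semilocal units. This also proves Solomon's semilocal version [S, Theorem 6.1].
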